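# Minimum Stars and Maximum Matchings in Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare three lengths associated with a finite point set in Euclidean space: the length $L_M$ of a longest perfect matching, the length $L_{SS}$ of a shortest star with arbitrary center, and the length $L_S$ of a shortest star centered at one of the points. Fekete and Meijer showed that the worst-case value of $L_{SS}/L_M$ in the plane is $2/\sqrt3$. In three dimensions they left a gap between $\sqrt{3/2}$ and $\sqrt2$.

We close this gap: the value is $\sqrt{3/2}$. More strongly, every even set of points in $\mathbb R^3$ has a center and a perfect matching such that each matched pair is seen from the center under at least the tetrahedral angle $\arccos(-1/3)$. With permutations in place of matchings, we obtain the optimal angle $\arccos(-1/d)$ in every dimension $d$. We also prove the conjecture that the worst-case value of $L_S/L_{SS}$ in $\mathbb R^3$ is $4/3$.

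**MSC-Classification:** 90B85, 52A35, 05C70

**Keywords:** Facility location, Fermat–Weber problem, Steiner star, maximum matching, point symmetry, Tverberg-type theorems.

## 1 Introduction

One of the oldest tasks in location theory is to place a facility so that its total distance to a given set of customers is as small as possible. The connections form a *Steiner star*, whose minimum length we denote by $L_{SS}$. If the facility must be placed at a customer, we get a *star*, of minimum length $L_S\ge L_{SS}$.

A natural lower bound comes from pairing up the customers. By the triangle inequality, the length $L_M$ of a longest perfect matching is at most $L_{SS}$. Equality holds for point symmetric sets, because all pairs can be connected straight through the center. The quality of this bound matters in the design of communication networks, studied by Fingerhut, Suri, and Turner [8]. It also appears as a duality gap in the work of Tamir and Mitchell [15].

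Fekete and Meijer [6] proved Suri's conjecture that $L_{SS}\le(2/\sqrt3)L_M$ in the plane, which is tight. The reason is that some center sees all pairs of some perfect matching under an angle of at least $120^\circ$; see also Dumitrescu, Pach, and Tóth [4]. Barabanshchikova and Polyanskii [1] later proved a stronger planar conjecture of Fingerhut.

Less is known in higher dimensions. In $\mathbb R^3$, the worst-case ratio was shown in [6] to lie between $\sqrt{3/2}$ and $\sqrt2$. Following work of Soberón and Tang [13], Pirahmad, Polyanskii, and Vasilevskii [10] showed that an angle of $90^\circ$ can be achieved in every dimension, which again gives $\sqrt2$.

For $L_S/L_{SS}$, the values conjectured in [6] are $4/\pi$ in the plane and $4/3$ in space. The best upper bounds we know of are $1.3631$ and $1.3833$, due to Dumitrescu, Tóth, and Xu [5]. To our knowledge, the following questions have remained open:

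- What is the worst-case value of $L_{SS}/L_M$ in $\mathbb R^3$?
- Which angle replaces $120^\circ$ beyond the plane?
- Is $L_S\le\frac43L_{SS}$ in $\mathbb R^3$?

We answer all three for three-dimensional space, and a relaxed version of the second for all dimensions:

- Every set of at least two points in $\mathbb R^d$ has a center and a permutation without fixed points, such that each point and its image are seen under an angle of at least $\arccos(-1/d)$. This angle is optimal.
- For an even number of points in $\mathbb R^3$, the permutation can be replaced by a perfect matching. The worst-case value of $L_{SS}/L_M$ is exactly $\sqrt{3/2}$.
- The worst-case value of $L_S/L_{SS}$ in $\mathbb R^3$ is exactly $4/3$.

Our argument has a parallel in a different problem. In their analysis of the one-round Voronoi game, Fekete and Meijer [7, Lemma 1] compare opposite rays from a site. Either the cell is point symmetric about the site, or there is a surplus on one side of a line through it, which an opponent collects by stepping to that side. We show that a similar alternative holds for finite point sets when "opposite" is relaxed to "at an angle of at least $\arccos(-1/d)$". The step towards the surplus can be made to depend continuously on the site, so by Brouwer's theorem some site has no surplus.

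Several ingredients have known origins. The fixed-point step is in the spirit of Shapley's theorem on balanced coverings [12]. Our treatment of odd cycles adapts an idea from the study of diameter graphs in $\mathbb R^3$, due to Dol'nikov [3] and Swanepoel [14]. The third result is independent of the first two and uses positive definite functions in the sense of Schoenberg [11].

Section 2 fixes notation. Section 3 finds the center and the permutation, and Section 4 turns the permutation into a matching. Section 5 deals with stars centered at a customer. Section 6 addresses computation, and Section 7 lists what remains open.

## 2 Preliminaries

Throughout, $P=(p_1,\dots,p_n)$ is a list of $n\ge2$ points in $\mathbb R^d$, where $d\ge2$. Points may coincide. Whenever $L_M$ is mentioned, $n$ is even. We have
$$L_{SS}=\min_{c\in\mathbb R^d}\sum_i|p_i-c|,\qquad L_S=\min_j\sum_i|p_i-p_j|.$$

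For $\varphi\in[0,\pi]$ and $i\ne j$, a point $c$ *sees the pair $ij$ under an angle of at least $\varphi$* if
$$\langle p_i-c,\,p_j-c\rangle\le\cos\varphi\cdot|p_i-c|\,|p_j-c|.\tag{1}$$
This is a closed condition on $c$, and it holds when $c=p_i$ or $c=p_j$. With $a=|p_i-c|$ and $b=|p_j-c|$, it implies
$$|p_i-p_j|^2\ge a^2+b^2-2ab\cos\varphi=(a+b)^2\sin^2\tfrac\varphi2+(a-b)^2\cos^2\tfrac\varphi2,$$
and therefore
$$|p_i-p_j|\ge\sin\tfrac\varphi2\,\bigl(|p_i-c|+|p_j-c|\bigr).\tag{2}$$

Let $\theta_d=\arccos(-1/d)$, so that $\sin(\theta_d/2)=\sqrt{(d+1)/(2d)}$. The graph $G(c)$ has vertices $1,\dots,n$, and its edges are the pairs that $c$ sees under an angle of at least $\theta_d$. It has no loops. We use two further terms:

- $P$ is *nearly symmetric* about $c$ if there is a permutation $\sigma$ such that $i\sigma(i)$ is an edge of $G(c)$ for every $i$.
- A *surplus* at $c$ is a vector $x\in\mathbb R^n$ with $\sum_ix_i>0$ and with $x_i+x_j\le0$ for every edge $ij$ of $G(c)$.

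A positive linear combination of surpluses at $c$ is again a surplus at $c$.

## 3 A Reduction to Cycles

In this section we show that every point set is nearly symmetric about some center. The angle $\theta_d$ enters through a classical observation, familiar from proofs of Jung's theorem.

**Lemma 1.** *Suppose that $c\in\operatorname{conv}\{p_i:i\in S\}$, and that $p_i\neq c$ for all $i\in S$. Then $S$ contains an edge of $G(c)$.*

**Proof.** Let $e_i=(p_i-c)/|p_i-c|$. By Carathéodory's theorem, after renumbering there are indices $1,\dots,m\in S$ with $2\le m\le d+1$, and numbers $\lambda_1\ge\dots\ge\lambda_m>0$ with $\sum_{i=1}^m\lambda_ie_i=0$. If $S$ contains no edge, then $\langle e_1,e_j\rangle>-1/d$ for $2\le j\le m$. This gives the contradiction
$$0=\lambda_1+\sum_{j=2}^m\lambda_j\langle e_1,e_j\rangle>\lambda_1-\frac{m-1}{d}\lambda_1\ge0.\qquad\Box$$

The next lemma is our counterpart of the symmetry lemma in [7]. A lack of symmetry produces a surplus, and its positive part lies strictly on one side of a hyperplane through the center.

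**Lemma 2.** *(a) If $P$ is not nearly symmetric about $c$, then there is a surplus at $c$.*

*(b) If $x$ is any surplus at $c$, then $c\notin\operatorname{conv}\{p_i:x_i>0\}$.*

**Proof.** (a) A permutation as required is a system of distinct representatives for the neighborhoods of the vertices of $G(c)$. If there is none, Hall's theorem gives a vertex set $T$ whose set $N$ of neighbors satisfies $|N|<|T|$. The sets $T$ and $N$ may overlap.

Let $x=\mathbf 1_T-\mathbf 1_N$. Then $\sum_ix_i>0$. For an edge $ij$ we have $\mathbf 1_T(i)\le\mathbf 1_N(j)$ and $\mathbf 1_T(j)\le\mathbf 1_N(i)$, so $x_i+x_j\le0$.

(b) The set $S=\{i:x_i>0\}$ contains no edge of $G(c)$. Suppose that $p_i=c$ for some $i\in S$. Then $i$ is adjacent to all other vertices, so
$$\sum_jx_j\le x_i-(n-1)x_i\le0,$$
which is impossible. Hence $p_i\ne c$ for all $i\in S$, and the claim follows from Lemma 1. $\Box$

Part (b) holds for every surplus, not just for those constructed in part (a). This allows us to interpolate.

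**Theorem 3.** *Every $P\subset\mathbb R^d$ is nearly symmetric about some point of its convex hull.*

**Proof.** Let $Q=\operatorname{conv}P$, and assume that $P$ is nearly symmetric about no point of $Q$. By Lemma 2(a), each $q\in Q$ has a surplus $x^q$.

Condition (1) is closed and there are finitely many pairs. So there is an $\varepsilon_q>0$ such that $G(c)$ is a subgraph of $G(q)$ whenever $|c-q|<\varepsilon_q$. For all these $c$, the vector $x^q$ is also a surplus at $c$.

By compactness, finitely many of these open balls cover $Q$. Let $F$ be the set of their centers, and define
$$x(c)=\sum_{q\in F}\max\{0,\ \varepsilon_q-|c-q|\}\;x^q .$$
This vector depends continuously on $c$. For each $c\in Q$ it is a positive combination of surpluses at $c$, and hence a surplus at $c$. In particular, it has a positive entry. With $x_i^+=\max\{x_i,0\}$, the formula
$$f(c)=\frac{\sum_ix_i^+(c)\,p_i}{\sum_ix_i^+(c)}$$
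therefore defines a continuous map $f:Q\to Q$. By Lemma 2(b), we have $f(c)\ne c$ for all $c\in Q$. This contradicts Brouwer's fixed point theorem. $\Box$

Summing (2) over the pairs $i\sigma(i)$ gives a permutation with
$$L_{SS}\le\sqrt{\frac{2d}{d+1}}\cdot\frac12\sum_i|p_i-p_{\sigma(i)}|.$$
This inequality alone can also be derived from linear programming duality and Grünbaum's bound for expanding pairwise intersecting balls [9]. To obtain a matching, we will need the angles.

**Lemma 4.** *Theorem 3 fails if $\theta_d$ is replaced by any larger angle, even if the center may be anywhere in $\mathbb R^d$.*

**Proof.** Let $P$ consist of the $n=d+1$ vertices of a regular simplex inscribed in the unit sphere. All its edges have length $2\sin(\theta_d/2)$. Since $\sum_ip_i=0$, every $c$ satisfies
$$\sum_i|p_i-c|\ge\sum_i\langle p_i-c,\,p_i\rangle=n.\tag{3}$$
If $c$ sees all pairs $i\sigma(i)$ under an angle of at least $\varphi$, then (2) and (3) give $2n\sin(\theta_d/2)\ge2n\sin(\varphi/2)$. Thus $\varphi\le\theta_d$. $\Box$

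## 4 The Critical Angle in Space

We now prove our main result. The permutation of Theorem 3 partitions the vertices of $G(c)$ into single edges and cycles. Only the odd cycles stand in the way of a perfect matching.

To deal with them, we use a standard fact of topology: any two non-contractible closed curves in the real projective plane intersect. Recall that a path on the sphere $S^2$ from a point to its antipode projects to such a curve.

**Lemma 5.** *Let $d=3$. For every $c$, any two vertex-disjoint odd cycles of $G(c)$ are joined by an edge of $G(c)$.*

**Proof.** Let $C$ and $C'$ be the cycles. A vertex $i$ with $p_i=c$ is adjacent to all others, so we may assume that neither cycle contains such a vertex. Let $e_i=(p_i-c)/|p_i-c|\in S^2$. Write $\operatorname{dist}$ for spherical distance, and let $\delta=\pi-\theta_3<\pi/2$. For distinct vertices $i,j$ of the two cycles,
$$ij\text{ is an edge of }G(c)\iff\operatorname{dist}(e_i,-e_j)\le\delta.\tag{4}$$

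Let $C=(i_1,\dots,i_m)$. Since $m$ is odd, alternating the signs along $C$ gives the sequence
$$e_{i_1},\ -e_{i_2},\ e_{i_3},\ \dots,\ e_{i_m},\ -e_{i_1}.$$
Join consecutive members by shortest arcs, which may be single points. This is a path from $e_{i_1}$ to its antipode. Let $\Gamma$ be the union of this path and its antipodal image. Each arc of $\Gamma$ connects $e_i$ with $-e_j$ for some edge $ij$ of $C$. Define $\Gamma'$ in the same way from $C'$.

The images of $\Gamma$ and $\Gamma'$ in the projective plane intersect. As $\Gamma=-\Gamma$, there is a point $z\in\Gamma\cap\Gamma'$. Suppose that $z$ lies on the arc from $e_i$ to $-e_j$ and on the arc from $e_k$ to $-e_l$, where $ij$ is an edge of $C$ and $kl$ is an edge of $C'$. Exchanging the ends of these arcs at $z$, we get
$$\begin{aligned}
\operatorname{dist}(e_i,-e_l)+\operatorname{dist}(e_k,-e_j)
&\le\operatorname{dist}(e_i,z)+\operatorname{dist}(z,-e_l)+\operatorname{dist}(e_k,z)+\operatorname{dist}(z,-e_j)\\
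&=\operatorname{dist}(e_i,-e_j)+\operatorname{dist}(e_k,-e_l)\\
&\le2\delta .
\end{aligned}$$
By (4), at least one of $il$ and $kj$ is an edge. $\Box$

**Lemma 6.** *Let $d=3$ and let $n$ be even. If $P$ is nearly symmetric about $c$, then $G(c)$ has a perfect matching.*

**Proof.** Consider the cycles of the permutation $\sigma$. None has length one. Those of length two are edges, and longer even cycles are matched by taking every other edge.

The number of odd cycles is even, so we can group them into pairs. For each pair, take an edge joining the two cycles, as provided by Lemma 5. Deleting its endpoints leaves two paths, each with an even number of vertices. Both have perfect matchings. $\Box$

Together, these statements give the answer for three-dimensional space.

**Theorem 7.** *For every even number of points in $\mathbb R^3$, there are a point $c$ and a perfect matching such that $c$ sees each matched pair under an angle of at least $\arccos(-1/3)$. Consequently,*
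$$L_{SS}\le\sqrt{3/2}\;L_M .$$
*Both the angle and the factor are best possible.*

**Proof.** Theorem 3 and Lemma 6 provide $c$ and a perfect matching $M$ of $G(c)$. By (2),
$$L_M\ge\sum_{ij\in M}|p_i-p_j|\ge\sqrt{2/3}\,\sum_i|p_i-c|\ge\sqrt{2/3}\;L_{SS}.$$
For the regular tetrahedron inscribed in the unit sphere, the proof of Lemma 4 rules out any larger angle. The same set has $L_{SS}=4$ by (3), and $L_M=4\sqrt{2/3}$. $\Box$

Viewing the unit circle as the equator of $S^2$, the same proof recovers the planar theorem of [6].

Lemma 5 fails for $d=4$. Two equilateral triangles centered at $c$ in orthogonal planes form two odd cycles of $G(c)$ with no edge between them. Still, in every dimension we can come arbitrarily close to $\theta_d$ by omitting a number of points that does not depend on $n$.

**Corollary 8.** *Let $0<\varepsilon<\theta_d$, and suppose that $S^{d-1}$ can be covered by $N$ sets of spherical diameter at most $\varepsilon$. For every $P\subset\mathbb R^d$, there are a point $c$ and a matching of all but at most $N$ points, such that $c$ sees each matched pair under an angle of at least $\theta_d-\varepsilon$.*

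**Proof.** Take $c$ and $\sigma$ from Theorem 3, and match the even cycles as before. As long as more than $N$ odd cycles remain, two of them are joined by a pair seen under an angle of at least $\theta_d-\varepsilon$. This is clear if one of them contains a point equal to $c$. Otherwise, two vertices $i,k$ from different cycles have their directions in the same covering set, and the pair $k\sigma(i)$ will do.

Match these two cycles as in Lemma 6, and repeat. In the end, omit one vertex from each remaining odd cycle and match the rest. $\Box$

## 5 Stars Centered at a Customer

Next we determine the cost of placing the facility at one of the given points. We choose this point at random, with probability inversely proportional to its distance from the best unrestricted center. Two lemmas prepare the estimate.

Let $P_m$ denote the Legendre polynomial of degree $m$, so $|P_m|\le1$ on $[-1,1]$. By the addition theorem for spherical harmonics, the matrix $\bigl(P_m(\langle e_i,e_j\rangle)\bigr)_{i,j}$ is positive semidefinite for any unit vectors $e_1,\dots,e_n\in\mathbb R^3$; see [11]. The following expansion is classical.

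**Lemma 9.** *For $0\le s\le1$ and $-1\le x\le1$,*
$$\sqrt{1-2sx+s^2}=1+\frac{s^2}3-\sum_{m\ge1}\left(\frac{s^m}{2m-1}-\frac{s^{m+2}}{2m+3}\right)P_m(x).$$

**Proof.** For $s<1$, multiply the generating function
$$(1-2sx+s^2)^{-1/2}=\sum_{m\ge0}s^mP_m(x)$$
by $1-2sx+s^2$, and use the recurrence $(2m+1)xP_m=(m+1)P_{m+1}+mP_{m-1}$. The coefficient of $P_m$ becomes
$$s^m+s^{m+2}-\frac{2m}{2m-1}s^m-\frac{2m+2}{2m+3}s^{m+2}=\frac{s^{m+2}}{2m+3}-\frac{s^m}{2m-1}.$$
Since $s^m(1-s^2)\le2/(m+1)$, this coefficient is $O(m^{-2})$ uniformly for $s\in[0,1]$. So the series converges uniformly, and the identity extends to $s=1$. $\Box$

For $m\ge1$, let
$$k_m(s)=\frac{s^{m-1}+s^m}{2m-1}-\frac{s^{m+1}+s^{m+2}}{2m+3}.$$

**Lemma 10.** *For all $m\ge1$ and $t_1,\dots,t_n\in\mathbb R$, the matrix $\bigl(k_m(e^{-|t_i-t_j|})\bigr)_{i,j}$ is positive semidefinite.*

**Proof.** For $a>0$, let $g_a(\tau)=a/(a^2+\tau^2)$. Then
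$$e^{-a|t|}=\frac1\pi\int_{-\infty}^{\infty}g_a(\tau)\cos(\tau t)\,d\tau .$$
Setting $g_0=0$, we obtain
$$k_m(e^{-|t|})=b_m+\frac1\pi\int_{-\infty}^\infty\left(\frac{g_{m-1}(\tau)+g_m(\tau)}{2m-1}-\frac{g_{m+1}(\tau)+g_{m+2}(\tau)}{2m+3}\right)\cos(\tau t)\,d\tau,$$
where $b_1=1$ and $b_m=0$ for $m\ge2$.

The first fraction is at least $1/(m^2+\tau^2)$, and the second is at most $1/((m+1)^2+\tau^2)$. Their difference is therefore positive. The all-ones matrix and the matrices $\bigl(\cos(\tau(t_i-t_j))\bigr)_{i,j}$ are positive semidefinite, so the claim follows. $\Box$

**Theorem 11.** *Every finite point set in $\mathbb R^3$ satisfies $L_S\le\frac43L_{SS}$. The factor is best possible.*

**Proof.** Put the center of a shortest Steiner star at the origin, and let $r_i=|p_i|$. If some $r_i$ is zero, then $L_S=L_{SS}$. Otherwise, it suffices to show that
$$\sum_{i,j}\frac{|p_i-p_j|}{r_j}\le\frac43\sum_{i,j}\frac{r_i}{r_j},\tag{5}$$
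where the sums run over all ordered pairs, including $i=j$. Indeed, the left side is at least $L_S\sum_j1/r_j$, and the right side equals $\frac43L_{SS}\sum_j1/r_j$.

Let
$$t_i=\log r_i,\qquad s_{ij}=e^{-|t_i-t_j|},\qquad x_{ij}=\frac{\langle p_i,p_j\rangle}{r_ir_j}.$$
Thus $s_{ij}$ is the smaller of $r_i,r_j$ divided by the larger. Symmetrizing in $i$ and $j$, we see that twice the difference of the right and left sides of (5) equals $\sum_{i,j}T(s_{ij},x_{ij})$, where
$$T(s,x)=\frac43\left(s+\frac1s\right)-\left(1+\frac1s\right)\sqrt{1-2sx+s^2}.$$
Now insert Lemma 9. The term of degree zero is
$$\frac43\left(s+\frac1s\right)-\left(1+\frac1s\right)\left(1+\frac{s^2}3\right)=\frac{(1-s)^3}{3s},$$
so
$$\sum_{i,j}T(s_{ij},x_{ij})=\sum_{i,j}\frac{(1-s_{ij})^3}{3s_{ij}}+\sum_{m\ge1}\ \sum_{i,j}k_m(s_{ij})P_m(x_{ij}).$$
The first sum is nonnegative term by term. For each $m$, the inner sum is the trace of a product of two positive semidefinite matrices, by Lemma 10 and the addition theorem. It is therefore nonnegative as well. This proves (5).

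The lower bound is the known example from [6]. Take point sets on the unit sphere whose empirical distributions converge to the uniform one. They satisfy $L_{SS}\le n$. The mean distance from a fixed unit vector to a uniform point of the sphere is
$$\frac12\int_{-1}^1\sqrt{2-2x}\,dx=\frac43 .$$
Distance functions are $1$-Lipschitz, so the empirical means converge uniformly over the sphere. Hence $L_S/n\to4/3$. $\Box$

Combining Theorems 7 and 11, and using the planar bound $2/\sqrt3$, we get the following.

**Corollary 12.** *In $\mathbb R^3$, we have $L_S\le\sqrt{8/3}\,L_M$. In the plane, we have $L_S\le\frac43L_{SS}$ and $L_S\le\frac{8}{3\sqrt3}L_M$.*

These factors are about $1.633$, $1.333$, and $1.540$. The corresponding bounds in [5] are about $1.956$, $1.363$, and $1.574$.

## 6 A Complexity Result

Although Theorem 3 rests on a fixed point argument, a center can be found efficiently when the dimension is fixed.

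**Theorem 13.** *For fixed $d$ and points with rational coordinates, a center and a permutation as in Theorem 3 can be computed in polynomial time. The same holds for the center and the matching in Theorem 7.*

**Proof.** Consider the polynomials
$$A_{ij}(c)=\langle p_i-c,\,p_j-c\rangle,\qquad B_{ij}(c)=d^2A_{ij}(c)^2-|p_i-c|^2|p_j-c|^2 .$$
The pair $ij$ is an edge of $G(c)$ exactly when $A_{ij}(c)\le0$ and $B_{ij}(c)\ge0$. Add to these the polynomially many affine functions that describe $\operatorname{conv}P$.

For rational polynomials of bounded degree in a fixed number of variables, all realizable sign vectors can be listed in polynomial time, each with a real algebraic sample point [2]. For each sample point $c\in\operatorname{conv}P$, we test by bipartite matching whether $P$ is nearly symmetric about $c$. By Theorem 3, one of these tests succeeds. For $d=3$, the proof of Lemma 6 converts the permutation into a matching. $\Box$

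## 7 Conclusion

We have determined the worst-case values of $L_{SS}/L_M$ and $L_S/L_{SS}$ in three-dimensional Euclidean space. The first comes from a sharp form of approximate point symmetry, which every finite set has in every dimension.

Some questions remain. For $d\ge4$, we obtain the angle $\arccos(-1/d)$ for permutations, and approximately for almost perfect matchings, but not for perfect matchings. The two orthogonal triangles show that a center of near symmetry may have to be moved before a perfect matching appears.

We also do not know whether Fingerhut's conjecture extends to space: given a longest matching, is there always a point $c$ with $|p_i-c|+|p_j-c|\le\sqrt{3/2}\,|p_i-p_j|$ for each of its pairs? Finally, the conjectured value $4/\pi$ of $L_S/L_{SS}$ in the plane and the exact worst case of $L_S/L_M$ are not settled here.

## References

[1] P. Barabanshchikova and A. Polyanskii. Intersecting ellipses induced by a max-sum matching. *J. Global Optim.* 88, 2024.

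[2] S. Basu, R. Pollack, and M.-F. Roy. *Algorithms in Real Algebraic Geometry.* Springer, 2nd edition, 2006.

[3] V. L. Dol'nikov. Some properties of graphs of diameters. *Discrete Comput. Geom.* 24:293–299, 2000.

[4] A. Dumitrescu, J. Pach, and G. Tóth. Drawing Hamiltonian cycles with no large angles. *Electron. J. Combin.* 19(2), 2012.

[5] A. Dumitrescu, Cs. D. Tóth, and G. Xu. On stars and Steiner stars. *Discrete Optim.* 6:324–332, 2009.

[6] S. P. Fekete and H. Meijer. On minimum stars and maximum matchings. *Discrete Comput. Geom.* 23:389–407, 2000.

[7] S. P. Fekete and H. Meijer. The one-round Voronoi game replayed. *Comput. Geom.* 30:81–94, 2005.

[8] J. A. Fingerhut, S. Suri, and J. S. Turner. Designing least-cost nonblocking broadband networks. *J. Algorithms* 24:287–309, 1997.

[9] B. Grünbaum. On some covering and intersection properties in Minkowski spaces. *Pacific J. Math.* 9:487–494, 1959.

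[10] O. Pirahmad, A. Polyanskii, and A. Vasilevskii. Intersecting diametral balls induced by a geometric graph. *Discrete Comput. Geom.* 71, 2024.

[11] I. J. Schoenberg. Positive definite functions on spheres. *Duke Math. J.* 9:96–108, 1942.

[12] L. S. Shapley. On balanced games without side payments. In *Mathematical Programming*, Academic Press, 1973.

[13] P. Soberón and Y. Tang. Tverberg's theorem, disks, and Hamiltonian cycles. *Ann. Comb.* 25, 2021.

[14] K. J. Swanepoel. A new proof of Vázsonyi's conjecture. *J. Combin. Theory Ser. A* 115:888–892, 2008.

[15] A. Tamir and J. S. B. Mitchell. A maximum $b$-matching problem arising from median location models with application to the roommates problem. *Math. Program.* 80:171–194, 1998.
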